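# No logarithmic kick at a Cauchy horizon in 3+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juárez-Aubry and Louko found that a derivative-coupled Unruh-DeWitt detector has a divergent transition rate at the Cauchy horizon of a (1+1)-dimensional black hole. They conjectured that in 3+1 dimensions a detector coupled to the field itself generically has a logarithmically divergent rate. We disprove the conjecture. For a massless scalar field, the rate tends to a finite limit at the Cauchy horizon of every subextremal Reissner-Nordström black hole in the Hartle-Hawking-Israel (HHI) and Unruh states, and of every subextremal Kerr black hole in the Unruh state. More generally, for any stationary Hadamard state and any field mass, the rate grows at most logarithmically. It has a finite limit whenever correlations along the Killing flow decay with a power greater than one. Both the logarithm and the threshold are sharp. For derivative coupling we find the coefficient of the inverse proper time divergence in 3+1 dimensions. In Reissner-Nordström it vanishes for the massless HHI and Unruh states, although the two surface gravities differ.

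## I. Introduction

Inside a charged or rotating black hole lies a Cauchy horizon, beyond which initial data no longer determine the fields. The blueshift at this horizon makes it unstable [1]. Quantum fields strengthen the instability: mode-sum calculations give an energy flux that grows as the inverse square of an affine parameter [2,3], and in asymptotically de Sitter black holes the dependence on the state is subleading [3,4].

Does a localised quantum system register this singularity? Juárez-Aubry and Louko [5] studied the question in 1+1 dimensions, with an Unruh-DeWitt detector [6] coupled to the proper time derivative of a massless field. For a geodesic that reaches the Cauchy horizon at proper time $\tau_h$, they found in the HHI state [7] the transition rate

$$
\frac{n}{4\pi(\tau_h-\tau)}\left(\frac{\kappa_+}{\kappa_-}-1+o(1)\right), \tag{1.1}
$$

with related formulas in the Unruh state. Here $\kappa_\pm>0$ are the outer and inner surface gravities, $n=1$ on a branch of the horizon, and $n=2$ at the bifurcation. By analogy with the Rindler vacuum [8], they conjectured a generic logarithmic divergence for the non-derivative detector in 3+1 dimensions.

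To our knowledge the conjecture has remained open. Detectors have been followed numerically through the inner horizon of the (2+1)-dimensional BTZ black hole [9]. In 3+1 dimensions the closest results concern the vacuum polarisation $\langle\phi^2\rangle$. Analytic and numerical mode sums indicate that for a massless field it is finite at the inner horizon of Reissner-Nordström [10,11] and on the axis of Kerr [12], while for a massive field it diverges logarithmically [13]. A transition rate needs more: the two-point function must be controlled uniformly as one or both points approach the horizon, with all angular momenta summed.

We obtain this control without separating variables. We subtract a Killing-invariant Hadamard parametrix that extends across the horizon, and we treat the remainder as a classical wave in each argument. The energy and transport estimates for the remainder are in the spirit of the classical interior theory [14].

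We find that the logarithm is a universal upper bound, but that it is not attained in the HHI and Unruh states, where the rate has a finite limit (Theorems 1 and 2). We also find the (3+1)-dimensional counterpart of (1.1) for derivative coupling (Theorems 3 and 4).

Sections II to IV describe the spacetimes, the states and the detector. Section V contains the main results, and Section VI treats derivative coupling. Section VII concludes. The technical estimates are in three appendices.

We set $c=\hbar=1$, fix an arbitrary unit of length, and write $\langle z\rangle=(1+z^2)^{1/2}$. The constants $C$ and $m$ may change from line to line.

## II. Black hole interiors in 3+1 dimensions

### A. Metric near the Cauchy horizon

Let $S$ be a closed surface with points $y$, and let $\mathcal N=\{(U,V):|UV|<\rho_*^2\}\times S$ carry the Lorentzian metric

$$
g=-N^2\,dU\,dV+c\,\vartheta^2+\gamma_{AB}(dy^A+b^A\vartheta)(dy^B+b^B\vartheta),\qquad \vartheta=\tfrac12(V\,dU-U\,dV). \tag{2.1}
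$$

The coefficients are smooth functions of $(UV,y)$, with $N>0$ and $\gamma$ positive definite. The Killing field $\xi=U\partial_U-V\partial_V$ has a bifurcate horizon at $UV=0$. We denote its flow by $\alpha_\lambda$.

In the past quadrant $U,V<0$ we write

$$
U=-e^{-u},\quad V=-e^{-v},\quad u=s-\eta,\quad v=s+\eta,\quad \rho=\sqrt{UV}=e^{-s}.
$$

Then $\xi=\partial_\eta$, the horizon is at $s\to\infty$, and with $\tilde N^2=N^2+c\rho^2$,

$$
g=\rho^2(-N^2ds^2+\tilde N^2d\eta^2)+\gamma_{AB}(dy^A+\rho^2b^Ad\eta)(dy^B+\rho^2b^Bd\eta). \tag{2.2}
$$

An *interior* is a globally hyperbolic spacetime $\mathcal M$ with a complete Killing field $\xi$ that ends in this quadrant. By this we mean that for large $s_0$ the hypersurface $\Sigma=\{s=s_0\}$ is a Cauchy surface of $\mathcal M$, with causal future $\mathcal R=\{s\ge s_0\}$. We take $s_0\geq1$ as large as needed, and write $\overline{\mathcal R}$ for the closure of $\mathcal R$ in $\mathcal N$.

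### B. Examples

The direct analogue of the spacetimes of [5] is the region $r_-<r<r_+$ of

$$
g=-F(r)\,dt^2+\frac{dr^2}{F(r)}+r^2d\Omega^2, \tag{2.3}
$$

where $F$ is smooth, is negative between its zeros $r_\pm$, and has $F'(r_\pm)=\pm2\kappa_\pm$. Setting $\eta=\kappa_-t$ and $ds=\kappa_-dr/F$ gives (2.2) with $c=b^A=0$. Reissner-Nordström has $r^2F=(r-r_+)(r-r_-)$.

The region $r_-<r<r_+$ of a subextremal Kerr-Newman black hole with $r_->0$ is also an interior. Let $\Delta_r=(r-r_+)(r-r_-)$, $\varrho^2=r^2+a^2\cos^2\theta$, $\Omega_-=a/(r_-^2+a^2)$ and $\varphi_-=\varphi-\Omega_-t$. The metric is

$$
\begin{aligned}
g={}&\varrho^2\Big(\frac{dr^2}{\Delta_r}+d\theta^2\Big)-\frac{\Delta_r}{\varrho^2}\Big(\frac{r_-^2+a^2\cos^2\theta}{r_-^2+a^2}\,dt-a\sin^2\theta\,d\varphi_-\Big)^2\\
&+\frac{\sin^2\theta}{\varrho^2}\big((r^2+a^2)\,d\varphi_-+\Omega_-(r^2-r_-^2)\,dt\big)^2 .
\end{aligned}
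$$

Set $\eta=\kappa_-t$ and $ds=\kappa_-(r^2+a^2)\,dr/\Delta_r$. Then $r-r_-$ is a smooth function of $\rho^2$ with a simple zero, $g_{\eta A}=\mathcal O(\rho^2)$, and $g_{ss}+g_{\eta\eta}=\mathcal O(\rho^4)$. This is the form (2.2).

### C. Worldlines approaching the Cauchy horizon

The detector follows a timelike curve $x(\tau)\in\mathcal M$, with proper time $\tau_0\le\tau<\tau_h$. We assume that the curve continues as a smooth timelike curve through a point $x(\tau_h)$ of the horizon in $\mathcal N$. It need not be radial or geodesic. We write

$$
\epsilon=\tau_h-\tau,\qquad \Lambda=\ln(1/\epsilon).
$$

A timelike curve crosses a null hypersurface transversally. Hence if $V(\tau_h)=0$, then

$$
\dot v=\epsilon^{-1}+\mathcal O(1),\qquad v=\Lambda+\mathcal O(1), \tag{2.4}
$$

and otherwise $v$ and $\dot v$ are bounded. The same holds for $u$, and $\dot y$ is bounded. In particular $\dot s=n/(2\epsilon)+\mathcal O(1)$, with $n$ as in (1.1).

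## III. Quantum scalar field

The real field obeys $P\phi=0$, where $P=\Box-\mathcal V$. The potential $\mathcal V$ is real, smooth and $\xi$-invariant, and on $\mathcal N$ it is a smooth function of $(UV,y)$. This allows any mass and curvature coupling. We write $E=E^{\rm ret}-E^{\rm adv}$ for the causal propagator.

A *stationary Hadamard state* is a state on $\mathcal M$ whose Wightman function $\mathcal W$ is $\xi$-invariant and Hadamard. We use the two equivalent forms of the Hadamard condition [15,16]. First, the wave front set of $\mathcal W$ consists of pairs of null covectors, of one frequency sign, that are joined by a null geodesic. Second, near the diagonal $\mathcal W$ differs by a smooth function from

$$
H_0=\frac1{4\pi^2}\left(\frac{\Delta_{\rm VV}^{1/2}}{\sigma}+\mathsf v\ln\sigma\right), \tag{3.1}
$$

with the usual $i0$ prescription. Here $\sigma$ is the squared geodesic distance and $\Delta_{\rm VV}$ is the Van Vleck determinant. The function $\mathsf v$ is a symmetric Borel sum of the Hadamard series, formed with cutoffs that depend only on $\sigma$. Thus $H_0$ is Hermitian and locally $\xi$-invariant, and $P_xH_0$ and $P_{x'}H_0$ are smooth.

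We say that the state *clusters with exponent* $p_0$ if, for all $f_1,f_2\in C_0^\infty(\mathcal M)$,

$$
\mathcal W(f_1\circ\alpha_\lambda,f_2)=\mathcal O(|\lambda|^{-p_0}),\qquad |\lambda|\to\infty. \tag{3.2}
$$

No uniformity in the test functions is required, so (3.2) assumes nothing about the approach to the horizon. By the Cauchy-Schwarz inequality it always holds with $p_0=0$. We call $p\ge0$ *admissible* if $p=0$, or if (3.2) holds for some $p_0>p$.

**Proposition.** *Let $\mathcal V=0$. The following are stationary Hadamard states that cluster with exponent $2$:*

*(a) the HHI and Unruh states on (2.3), for any $F$ that coincides for $r\ge r_+$ with a subextremal Reissner-Nordström profile;*

*(b) the Unruh state on Kerr with $0<|a|<M$.*

*The states in (a) are also Hadamard across the future event horizon.*

The proof is in Appendix C. In (a), the interior profile, $r_-$ and $\kappa_-$ are arbitrary.

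## IV. Unruh-DeWitt detector: transition rate

Consider a pointlike two-level detector with energy gap $\omega$, coupled linearly to $\phi(x(\tau))$. It is switched on at $\tau_0$ and off at $\tau$. In first-order perturbation theory its transition rate is, up to a constant factor [8, Eq. (4.5)],

$$
\dot{\mathcal F}=-\frac{\omega}{4\pi}+\frac1{2\pi^2(\tau-\tau_0)}+2\int_{\tau_0}^{\tau}d\tau'\,\mathrm{Re}\left[e^{-i\omega(\tau-\tau')}\mathcal W(\tau,\tau')+\frac1{4\pi^2(\tau-\tau')^2}\right], \tag{4.1}
$$

where $\mathcal W(\tau,\tau')=\mathcal W(x(\tau),x(\tau'))$. If null geodesics return to the worldline, the integral is understood distributionally.

A sharp switch-on emits a singular signal, which can make (4.1) singular wherever it meets the detector again, even in a regular spacetime. To exclude the coincidence that this happens exactly on the horizon, we assume throughout that

$$
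\text{no null geodesic joins } x(\tau_0) \text{ to } x(\tau_h). \tag{4.2}
$$

This holds whenever $\tau_0$ is close to $\tau_h$. For a radial worldline in Reissner-Nordström it holds for every $\tau_0$. Indeed, between the horizons a null geodesic sweeps an angle of at most $\int_{r_-}^{r_+}dr/\sqrt{(r_+-r)(r-r_-)}=\pi$, and a radial one cannot meet the worldline twice. With a smooth switch-on, (4.2) is not needed.

For coupling to $\partial_\tau\phi$ we define the rate by the Hadamard finite part,

$$
\dot{\mathcal F}_{\rm d}=2\,\mathrm{Re}\;\mathrm{f.p.}\!\int_{\tau_0}^\tau d\tau'\,e^{-i\omega(\tau-\tau')}\,\partial_\tau\partial_{\tau'}\mathcal W(\tau,\tau'). \tag{4.3}
$$

Other local subtractions of the switching divergences change (4.3) by state-independent terms that are bounded at $\tau_h$. They do not affect our results.

## V. Detector near the Cauchy horizon

### A. Main results

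Let $p$ be admissible. Choose $\tau_0<\tau_1<\tau_2<\tau_h$, with $\tau_1$ close to $\tau_h$. Let $\beta(\tau')$ be smooth, equal to $0$ for $\tau'\le\tau_1$ and to $1$ for $\tau'\ge\tau_2$.

Appendix A constructs a cut-off version $H$ of $H_0$ that extends across the horizon, and shows that $D=\mathcal W-H$ is smooth on $\mathcal R\times\mathcal R$. It proves that for $\tau,\tau'\in[\tau_1,\tau_h)$, with $\Lambda'=\Lambda(\tau')$,

$$
|D(\tau,\tau')|\le C(\Lambda\Lambda')^m,\qquad |\partial_\tau D(\tau,\tau')|\le \frac{C\Lambda'^m}{\epsilon\,\Lambda^p}. \tag{5.1}
$$

It also proves that the early part of the worldline contributes

$$
Y(\tau)=\int_{\tau_0}^{\tau_2}d\tau'\,(1-\beta)\,e^{i\omega\tau'}\mathcal W(\tau,\tau')=\mathcal O(\Lambda^m),\qquad \dot Y=\mathcal O(\epsilon^{-1}\Lambda^{-p}), \tag{5.2}
$$

and that (5.2) remains true with $\partial_{\tau'}\mathcal W$ in place of $\mathcal W$.

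On the worldline, $\sigma=-(\tau-\tau')^2+\mathcal O((\tau-\tau')^4)$ and $\Delta_{\rm VV}=1+\mathcal O((\tau-\tau')^2)$. For $\tau_1\le\tau'<\tau$ we therefore have

$$
H(\tau,\tau')=-\frac{1}{4\pi^2(\tau-\tau')^2}+e_0(\tau,\tau')+e_1(\tau,\tau')\ln(\tau-\tau'), \tag{5.3}
$$

with $e_0$ and $e_1$ smooth up to and including $\tau_h$. Substitution in (4.1) gives

$$
\dot{\mathcal F}=2\,\mathrm{Re}\left\{e^{-i\omega\tau}\left[Y(\tau)+\int_{\tau_1}^\tau d\tau'\,\beta\,e^{i\omega\tau'}D(\tau,\tau')\right]\right\}+\text{(a function smooth at }\tau_h). \tag{5.4}
$$

**Theorem 1.** *In any interior, for any stationary Hadamard state and any admissible $p$,*

$$
\partial_\tau\dot{\mathcal F}=\mathcal O(\epsilon^{-1}\Lambda^{-p}). \tag{5.5}
$$

*If $p<1$, then $\dot{\mathcal F}=\mathcal O(\Lambda^{1-p})$. In particular, the rate never grows faster than logarithmically. If $p>1$, there is a finite number $\dot{\mathcal F}_h$ such that*

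$$
\dot{\mathcal F}=\dot{\mathcal F}_h+\mathcal O(\Lambda^{1-p}). \tag{5.6}
$$

*Proof.* Differentiate (5.4) and use (5.1) and (5.2). Every power of $\Lambda'$ is integrable up to $\tau_h$. The terms containing $\dot Y$ or $\partial_\tau D$ are therefore $\mathcal O(\epsilon^{-1}\Lambda^{-p})$, and the other terms are $\mathcal O(\Lambda^{2m})$. This proves (5.5). The rest follows by integration, since $d\tau/\epsilon=d\Lambda$. ∎

Combining Theorem 1 with the Proposition gives the answer to the conjecture.

**Theorem 2.** *Consider a massless field in the HHI or Unruh state on a subextremal Reissner-Nordström black hole, or in the Unruh state on a subextremal Kerr black hole. For every gap $\omega$, every worldline as in Sections II C and IV, and every $\delta>0$,*

$$
\dot{\mathcal F}=\dot{\mathcal F}_h+\mathcal O\big(|\ln(\tau_h-\tau)|^{-1+\delta}\big),
$$

*with $\dot{\mathcal F}_h$ finite. This holds on both branches of the Cauchy horizon and at its bifurcation surface. In the spherical case it remains true when $F$ is changed arbitrarily in $r<r_+$, within the class (2.3).*

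The last statement shows that the finite limit needs no relation between the two horizons.

### B. Sharpness

Take a massless field in Reissner-Nordström. Let $\psi$ be the spherically symmetric solution whose data on $\Sigma$ are $\psi=0$ and $\partial_s(r\psi)=\beta_0(\eta)$, where $\beta_0\ge0$ is a nonzero bump function supported in $[-1,1]$.

The function $r\psi$ obeys a flat (1+1)-dimensional wave equation with a potential of size $\mathcal O(\rho^2)$. The absolute value of this potential has integral $\mathcal O(e^{-2s_0})$ over any causal diamond in $\mathcal R$. For large $s_0$, the Neumann series then shows that the retarded Green function is at least half the free one. Hence $\psi\ge0$ on $\mathcal R$, and $\psi\ge C^{-1}$ where $|\eta|\le s-s_0-1$.

For $0\le p_0\le2$, add to the Unruh two-point function the classical noise

$$
\delta\mathcal W(x,x')=\iint d\lambda\,d\lambda'\,\frac{\psi(\alpha_\lambda x)\,\psi(\alpha_{\lambda'}x')}{(1+|\lambda-\lambda'|)^{p_0}}. \tag{5.7}
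$$

Since $\psi$ has spatially compact support, this is a smooth, real, symmetric, invariant bisolution that obeys (3.2). It is of positive type by Pólya's criterion. The sum thus defines a stationary Hadamard state on $\mathcal M$ that clusters with exponent $p_0$.

Choose $\tau_0$ so late that $s(\tau_0)\ge s_0+2$ and $|\omega|(\tau_h-\tau_0)\le1$. The intervals $\{\lambda:|\eta+\lambda|\le s-s_0-1\}$ increase along the worldline. They have length at least $2$ at $\tau_0$, and at least $\Lambda-C$ at $\tau$. So for $\tau$ near $\tau_h$ and all $\tau'\in[\tau_0,\tau]$,

$$
\delta\mathcal W(\tau,\tau')\ge C^{-1}\int_0^{\Lambda/3}(1+\lambda)^{-p_0}\,d\lambda .
$$

By (4.1) and Theorem 2, the rate in this state is at least $C^{-1}\Lambda^{1-p_0}$ if $p_0<1$, and at least $C^{-1}\ln\Lambda$ if $p_0=1$. The logarithmic bound and the threshold in Theorem 1 therefore cannot be improved. The full logarithm occurs at $p_0=0$, where (5.7) describes an added $t$-independent classical field.

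## VI. Derivative coupling near the Cauchy horizon

### A. General interiors

Suppose that some $p>1$ is admissible. Appendix B shows that the limit

$$
\mathcal C(y,y')=\frac14\lim_{s,s'\to\infty}\partial_s\partial_{s'}\int_{-\infty}^\infty d\eta\;\mathrm{Re}\,D(s,\eta,y;s',0,y') \tag{6.1}
$$

exists and is smooth. It also shows that the $\eta$-independent function $\Phi(s;y,y')=\mathrm{Re}\,D(s,\eta,y;s,\eta,y')$ satisfies

$$
\partial_s\Phi=2\,\mathcal C(y,y')+\mathcal O(s^{1-p}). \tag{6.2}
$$

Up to a bounded renormalisation term, $\Phi(s;y,y)$ is $\langle\phi^2\rangle$.

**Theorem 3.** *If $p>1$ is admissible and $\mathcal C_h=\mathcal C(y(\tau_h),y(\tau_h))$, then along the worldline*

$$
\dot{\mathcal F}_{\rm d}=\frac{n\,\mathcal C_h+\mathcal O(\Lambda^{1-p})}{\tau_h-\tau},\qquad \langle\phi^2\rangle=n\,\mathcal C_h\,\Lambda+o(\Lambda). \tag{6.3}
$$

*Proof.* Split (4.3) using $\beta$. The early part is $\mathcal O(\epsilon^{-1}\Lambda^{-p})$ by (5.2). The part containing $H$ is smooth by (5.3). Integrating by parts, the part containing $D$ equals

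$$
2\,\mathrm{Re}\,\partial_\tau D(\tau,\tau')\big|_{\tau'=\tau}-2\,\mathrm{Re}\int_{\tau_1}^\tau d\tau'\,\partial_{\tau'}\big(\beta e^{-i\omega(\tau-\tau')}\big)\,\partial_\tau D(\tau,\tau').
$$

The integral is $\mathcal O(\epsilon^{-1}\Lambda^{-p})$ by (5.1). Since $D$ is Hermitian, the first term is $\frac{d}{d\tau}D(\tau,\tau)=\dot s\,\partial_s\Phi+\mathcal O(\Lambda^m)$, where the angular derivatives are bounded by (A3). Now use (6.2) and $\dot s=n/(2\epsilon)+\mathcal O(1)$. ∎

### B. Spherical symmetry

For a spherically symmetric state on (2.3), let $\Theta$ be the angle between $y$ and $y'$, and define the zero-frequency correlations

$$
M_\ell(r,r')=\int dt\int d\Omega'\,P_\ell(\cos\Theta)\,\mathrm{Re}\,\mathcal W(t,r,y;0,r',y').
$$

In each argument, $M_\ell$ solves the static equation

$$
(r^2FR')'=[\ell(\ell+1)+r^2\mathcal V]R, \tag{6.4}
$$

whose solutions are at worst logarithmic at $r_\pm$. We can therefore define

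$$
A_\ell^\pm=4\pi\kappa_\pm r_\pm^2\lim_{r\to r_\pm}\frac{M_\ell(r,r)}{\ln^2|r-r_\pm|}.
$$

Appendix B shows that

$$
\mathcal C(y,y')=\frac1{16\pi^2r_-^2}\sum_{\ell=0}^\infty(2\ell+1)(A_\ell^--1)P_\ell(\cos\Theta). \tag{6.5}
$$

The series converges rapidly because $\mathcal C$ is smooth.

**Theorem 4.** *Let $\mathcal V=0$. Consider a spherically symmetric stationary Hadamard state on (2.3) that has an admissible $p>1$ and is Hadamard across the future event horizon. Then*

$$
A_0^-=\frac{\kappa_+r_+^2}{\kappa_-r_-^2}. \tag{6.6}
$$

*In Reissner-Nordström, $A_\ell^-=1$ for every $\ell$, so that $\dot{\mathcal F}_{\rm d}=o\big((\tau_h-\tau)^{-1}\big)$. This applies to the HHI and Unruh states.*

*Proof.* Reversing time and conjugating $\mathcal W$ turns $\mathcal M$ into an interior that ends at $r_+$. Thus (6.2) and (6.5) hold there, with $r_+$ and $A^+_\ell$.

At that end $\Phi$ is bounded. To see this, choose $\eta$ so that the sphere containing the two points tends to a sphere on the future event horizon. There $\mathcal W-H$ is smooth, by the Hadamard property. The corresponding $\mathcal C$ thus vanishes, and $A_\ell^+=1$ for all $\ell$.

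Suppose that (6.4) has a nonzero solution $R_1$ that is regular at both horizons. A second solution behaves as $R_2\sim d_\pm\ln|r-r_\pm|$. Constancy of $r^2F(R_1R_2'-R_2R_1')$ gives

$$
\kappa_+r_+^2R_1(r_+)\,d_+=-\kappa_-r_-^2R_1(r_-)\,d_- .
$$

Only the term $R_2(r)R_2(r')$ of $M_\ell$ contributes to $A_\ell^\pm$, so

$$
A_\ell^-=\frac{\kappa_-r_-^2d_-^2}{\kappa_+r_+^2d_+^2}\,A_\ell^+=\frac{\kappa_+r_+^2\,R_1(r_+)^2}{\kappa_-r_-^2\,R_1(r_-)^2}.
$$

For $\ell=0$ take $R_1=1$. In Reissner-Nordström take $R_1=P_\ell\big((2r-r_+-r_-)/(r_+-r_-)\big)$, and use $\kappa_\pm r_\pm^2=(r_+-r_-)/2$. ∎

### C. Comparison

By (6.6), the $\ell=0$ term of (6.5) reproduces (1.1), divided by the horizon area and with $\kappa_\pm$ replaced by $\kappa_\pm r_\pm^2$. The (1+1)-dimensional model misses these factors of $r_\pm^2$, and in Reissner-Nordström they cancel its leading divergence. Moreover, (6.3) has the same coefficient on both branches of the horizon, unlike the Unruh state result of [5].

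The coefficient need not vanish. The states (5.7) with $p_0>1$ have $\delta\mathcal W(x,x)\ge C^{-1}s$ for large $s$, and hence $\mathcal C_h>0$. In these states $\langle\phi^2\rangle$ diverges while $\dot{\mathcal F}$ still converges.

The cancellation for the massless $\langle\phi^2\rangle$ was known from mode sums [10,11]. For massive fields in Reissner-Nordström, Casals, Pisani and Taylor [13] derived semi-analytically a series of the form (6.5) for the logarithmic coefficient of $\langle\phi^2\rangle$, and found numerically that it is generically nonzero.

## VII. Conclusions

In 3+1 dimensions, a detector coupled to a massless field reaches the Cauchy horizon of Reissner-Nordström or Kerr with a finite transition rate in the standard states. The logarithm conjectured in [5] is the worst possible behaviour of a stationary Hadamard state. Any positive power of decay in the correlations excludes it.

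The proof suggests why the Rindler analogy fails. In a Rindler wedge the Killing field is timelike, and modes of fixed frequency and large transverse momentum are confined near the horizon. Regularity inside the wedge hardly constrains them. In a black hole interior the Killing field is spacelike and the corresponding modes cross $\Sigma$, where the Hadamard condition does constrain them.

We have worked in first-order perturbation theory on a fixed background. Theorems 1 and 3 allow any mass, but we have verified clustering only for the states of the Proposition. We have not evaluated $\mathcal C$ in Kerr.

## Appendix A: The two-point function near the Cauchy horizon

Here we prove (5.1) and (5.2). We write $z=\eta-\eta'$ and $\rho_0=e^{-s_0}$.

### 1. Preliminaries

By (2.2), causal curves in $\mathcal R$ satisfy $|d\eta/ds|\le1+C\rho^2$ and $|dy/ds|\le C\rho$. For large $s_0$, causally related points therefore obey

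$$
|z|\le|s-s'|+1,\qquad \mathrm{dist}(y,y')\le C\rho_0, \tag{A1}
$$

where the distance is taken in $\gamma|_{\rho=0}$.

Let $\mu=\tilde N\sqrt\gamma/N$, and define on $\mathbb R\times S$ the symmetric tensor

$$
h=(N/\tilde N)^2(\partial_\eta-\rho^2b^A\partial_A)^2+\rho^2N^2\gamma^{AB}\partial_A\partial_B .
$$

Then

$$
-N^2\rho^2P=\mu^{-1}\partial_s\mu\,\partial_s-\mu^{-1}\partial_i\,\mu h^{ij}\partial_j+N^2\rho^2\mathcal V=\partial_s^2-\partial_\eta^2-\rho^2L . \tag{A2}
$$

Here $L$ is a second-order operator in $(\eta,y)$ plus a multiple of $\partial_s$. Its coefficients are smooth functions of $(\rho^2,y)$.

Let $\partial^I$ denote any product of $\partial_s$, $\partial_\eta$, vector fields on $S$, and their primed counterparts. We call a smooth function $G$ on $\mathcal R\times\mathcal R$ *tame* if for each $I$ there are $C$ and $m$ with

$$
|\partial^IG|\le C(ss')^m\langle z\rangle^{-p}. \tag{A3}
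$$

The next three subsections show that $D$ is tame.

### 2. An invariant parametrix

Since $S$ is compact, there is a $\delta\in(0,\frac12)$ such that $H_0$ is defined on all pairs in $\mathcal N$ for which $|U|,|V|,|U'|,|V'|$ and $\mathrm{dist}(y,y')$ are less than $3\delta$. Each orbit of the simultaneous flow meets this set in an interval. So $H_0$ extends by invariance to the union of the translates of the set.

Introduce the invariant

$$
q=-(U-U')(V-V')=2\rho\rho'\cosh z-\rho^2-\rho'^2 .
$$

Let $\chi_1$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Set

$$
H=\chi H_0,\qquad \chi=\chi_1(q/\delta^2)\,\chi_1\big(\mathrm{dist}(y,y')^2/\delta^2\big).
$$

Take $\rho_0\le\delta/2$. A pair in $\overline{\mathcal R}\times\overline{\mathcal R}$ with $q\le\delta^2$ has $|UV'|+|U'V|\le\frac32\delta^2$. This has two consequences:

- Some $\alpha_\lambda$ moves the pair into the compact set $|U|,|V|,|U'|,|V'|\le2\delta$. In particular, $H$ is defined on a neighbourhood of $\overline{\mathcal R}\times\overline{\mathcal R}$.
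- In $\mathcal R\times\mathcal R$, the pair satisfies $|z|\le s+s'$.

The operators $\partial^I$ commute with the flow and are smooth on $\mathcal N\times\mathcal N$. It follows that *every invariant function that is smooth near $\overline{\mathcal R}\times\overline{\mathcal R}$ and supported in $\operatorname{supp}\chi$ is tame*.

If $\sigma\le0$, then (A1) gives $q\le6\rho_0^2$ and $\mathrm{dist}(y,y')\le C\rho_0$. These bounds extend to pairs in $\overline{\mathcal R}\times\overline{\mathcal R}$, by displacing both points slightly to the past and taking a limit. For small $\rho_0$ we thus have $\chi=1$ near every such pair with $\sigma\le0$. Derivatives of $\chi$ are then supported where $H_0$ is smooth, and so

$$
J=N^2P_xH,\qquad J'=N'^2P_{x'}H
$$

are smooth near $\overline{\mathcal R}\times\overline{\mathcal R}$. Hence $J$, $J'$ and $\partial_U\partial_VJ'$ are tame. By (A2),

$$
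(\partial_s^2-\partial_\eta^2-\rho^2L)D=\rho^2J, \tag{A4}
$$

and similarly in $x'$ with $J'$.

Two points of $\Sigma$ either coincide or are spacelike separated, so $D$ is smooth near $\Sigma\times\Sigma$. Solving (A4) in each argument in turn shows that $D$ is smooth on $\mathcal R\times\mathcal R$.

### 3. Initial data

**Lemma 1.** *Let $K\subset\mathcal M$ be compact. For large $|\lambda|$, the function $\mathcal W(\alpha_\lambda x,x')$ and all its derivatives are $\mathcal O(|\lambda|^{-p})$, uniformly on $K\times K$.*

*Proof.* The set $(J^+(K)\cup J^-(K))\cap\Sigma$ is compact, so $\alpha_\lambda K$ and $K$ are spacelike separated for large $|\lambda|$.

Let $f_\zeta=f_0e^{i\zeta\cdot x}$ and $f'_{\zeta'}=f'_0e^{i\zeta'\cdot x'}$, where $f_0,f_0'$ are real cutoffs in small charts with $\partial_0$ timelike. Put

$$
T_\lambda=\mathcal W(f_\zeta\circ\alpha_{-\lambda},f'_{\zeta'}),\qquad \|f\|^2=\mathcal W(\bar f,f).
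$$

Invariance and Cauchy-Schwarz give $|T_\lambda|\le\|f_{-\zeta}\|\,\|f'_{\zeta'}\|$. The two smeared fields commute, so also $|T_\lambda|\le\|f_\zeta\|\,\|f'_{-\zeta'}\|$.

All four norms are polynomially bounded. By the wave front set condition, $\min(\|f_\zeta\|,\|f_{-\zeta}\|)$ decreases rapidly in $\zeta$, and likewise for $\zeta'$. Hence $T_\lambda$ decreases rapidly in $(\zeta,\zeta')$, uniformly for large $|\lambda|$. This proves the case $p=0$.

If (3.2) holds with $p_0>p$, the Banach-Steinhaus theorem gives $|T_\lambda|\le C|\lambda|^{-p_0}\langle\zeta\rangle^m\langle\zeta'\rangle^m$. Take the geometric mean of this bound, with weight $p/p_0$, and the previous one. It shows that $|\lambda|^pT_\lambda$ decreases rapidly, uniformly in $\lambda$. Fourier inversion completes the proof. ∎

Near $\Sigma\times\Sigma$, $H$ vanishes for large $|z|$. So $\partial^ID=\mathcal O(\langle z\rangle^{-p})$ on $\Sigma\times\Sigma$. This follows from Lemma 1 for large $|z|$, and from invariance and compactness for bounded $z$.

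### 4. Propagation

**Lemma 2.** *Let $(\partial_s^2-\partial_\eta^2-\rho^2L)\psi=\rho^2f$ on $\mathcal R$. Suppose that the Cauchy data on $\Sigma$ and all their derivatives are $\mathcal O(\langle\eta\rangle^{-p})$, and that each $\partial^If$ is $\mathcal O(s^m\langle\eta\rangle^{-p})$ for some $m$. Then each $\partial^I\psi$ is $\mathcal O(s^{m'}\langle\eta\rangle^{-p})$ for some $m'$. Each such bound depends on only finitely many of the assumed bounds.*

*Proof.* First let $\psi$ have spatially compact support. Let $Z$ range over products of at most $j$ factors, taken from $\partial_\eta$ and a finite set of vector fields spanning $TS$. With a fixed product measure on $\mathbb R\times S$, define

$$
\mathcal E_j(s)=\sum_Z\int\Big(|\partial_sZ\psi|^2+h\big(d\overline{Z\psi},dZ\psi\big)+\rho^2|Z\psi|^2\Big).
$$

The form $h(\zeta,\zeta)$ is comparable to $\zeta_\eta^2+\rho^2|\zeta_S|^2$. Hence

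$$
\|\partial_s\psi\|_{H^j}+\rho\|\psi\|_{H^{j+1}}\le C\mathcal E_j^{1/2}.
$$

Also $\partial_sh\le C\rho\,h$, because the derivative of the factor $\rho^2$ in the last term of $h$ is negative.

Each $Z$ commutes with $\partial_s^2-\partial_\eta^2$. Let $\nabla$ be the connection of the fixed product metric. The $L^2$ norm of $(\partial_s^2-\nabla_ih^{ik}\nabla_k)Z\psi$ is then at most

$$
C\rho^2\big(\|\partial_s\psi\|_{H^j}+\|\psi\|_{H^{j+1}}+\|f\|_{H^j}\big).
$$

Multiplying by $\partial_s\overline{Z\psi}$ and integrating by parts gives

$$
\frac{d}{ds}\mathcal E_j^{1/2}\le C\rho\,\mathcal E_j^{1/2}+C\rho^2\|f\|_{H^j}.
$$

Since $\int\rho\,ds<\infty$, Grönwall's inequality and one further integration yield

$$
\|\partial_s\psi\|_{H^j}+s^{-1}\|\psi\|_{H^j}\le C\Big(\mathcal E_j^{1/2}(s_0)+\int_{s_0}^s\rho^2\|f\|_{H^j}\Big). \tag{A5}
$$

To estimate a general $\psi$ at $(s_1,\eta_1)$, multiply the data and the source by a cutoff in $\eta$. Take it equal to $1$ for $|\eta-\eta_1|\le s_1+1$ and to $0$ for $|\eta-\eta_1|\ge s_1+2$. By (A1), this leaves the solution unchanged at $s=s_1$, $|\eta-\eta_1|\le1$.

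On the support of the cutoff, $\langle\eta\rangle^{-p}\le Cs_1^p\langle\eta_1\rangle^{-p}$. The right side of (A5) is thus at most $Cs_1^{p+1/2}\langle\eta_1\rangle^{-p}$. Sobolev embedding gives the claim for at most one $s$-derivative, and the equation gives the higher ones. ∎

Apply Lemma 2 first in $x$, to the primed derivatives of $D$ with $x'\in\Sigma$, and with $z$ in place of $\eta$. This bounds the Cauchy data in $x'$ for every $x\in\mathcal R$. Then apply it in $x'$, to the unprimed derivatives of $D$ divided by a suitable power of $s$. We conclude that $D$ is tame.

### 5. Transport along the horizon

Write $\Box_0=\partial_U\partial_V$, so that $\partial_s^2-\partial_\eta^2=4\partial_u\partial_v=4\rho^2\Box_0$. By (A4) and its primed version,

$$
4\Box_0D=LD+J,\qquad 4\Box_0'D=L'D+J',\qquad 4\Box_0\Box_0'D=L'\Box_0D+\Box_0J'. \tag{A6}
$$

All three functions are therefore tame.

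At fixed $v$, $y$ and $x'$ we have

$$
\frac{d}{ds}\,\partial_vD=2e^{-2s}\,\Box_0D,\qquad \langle z\rangle^{-p}=\langle v-s-\eta'\rangle^{-p}\le Cs^p\langle v-\eta'\rangle^{-p}.
$$

The exponential absorbs all powers of $s$. Integrating from $\Sigma$, and arguing in the same way at fixed $u$, we obtain

$$
|\partial_vD|\le Cs'^m\langle v-\eta'\rangle^{-p},\qquad |\partial_uD|\le Cs'^m\langle u+\eta'\rangle^{-p}. \tag{A7}
$$

The same bounds hold after taking primed derivatives. They contain no growing factor in $s$, and this is what makes the rate converge.

On the worldline $|\eta'|\le Cs'\le C\Lambda'$, so $\langle v-\eta'\rangle^{-p}\le C\Lambda'^p\langle v\rangle^{-p}$, and similarly for $u$. Now

$$
\partial_\tau D=\dot v\,\partial_vD+\dot u\,\partial_uD+\dot y^A\partial_AD .
$$

A term with an unbounded velocity is $\mathcal O(\Lambda'^m\epsilon^{-1}\Lambda^{-p})$ by (2.4) and (A7). The other terms, and $D$ itself, are $\mathcal O((\Lambda\Lambda')^m)$ by tameness. This proves (5.1).

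### 6. The early part of the worldline

We have $Y(\tau)=\mathcal W(x(\tau),\nu)$, where $\nu$ is a compactly supported distribution on the worldline. Except at $x(\tau_0)$, its wave front set is conormal to a timelike curve and so contains no null covectors. The singularities of $E\nu$ therefore travel only along null geodesics through $x(\tau_0)$ [17].

Let $\theta(s)$ rise smoothly from $0$ to $1$ within $s_0<s<s_0+1$, extended by zero to the past. Put $\tilde\nu=P(\theta E\nu)$. This has compact support in $\mathcal R$, and

$$
\nu-\tilde\nu=P\big[(1-\theta)E^{\rm ret}\nu+\theta E^{\rm adv}\nu\big],
$$

where the bracket has compact support. Hence

$$
Y(\tau)=H(x(\tau),\tilde\nu)+D(x(\tau),\tilde\nu).
$$

The second term obeys (5.2) by the argument of the previous subsection, since (A3) and (A7) hold for all primed derivatives.

The distribution $H(\cdot,\tilde\nu)$ is defined near $x(\tau_h)$ in $\mathcal N$. By the composition rule for wave front sets [17], it can be singular at $x(\tau_h)$ only if that point lies on a null geodesic through $x(\tau_0)$. This is excluded by (4.2), which proves (5.2).

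Replacing $\mathcal W$ by $\partial_{\tau'}\mathcal W$ does not change the wave front set argument. With a smooth switch-on, $E\nu$ is smooth and (4.2) is not used.

## Appendix B: The coefficient $\mathcal C$

Here $p>1$. We prove (6.1), (6.2) and (6.5).

### 1. Existence

By invariance, $X=\partial_v\partial_{v'}D$ is a function of $s,s',y,y'$ and $w=v-v'$. At fixed $w$,

$$
\partial_sX=2e^{-2s}\partial_{v'}\Box_0D,\qquad \partial_{s'}X=2e^{-2s'}\partial_v\Box_0'D,\qquad \partial_s\partial_{s'}X=4e^{-2s-2s'}\Box_0\Box_0'D .
$$

Integrate from $s=s'=s_0$, using (A6) and $\langle z\rangle^{-p}\le C(ss')^p\langle w\rangle^{-p}$. This gives

$$
X=\mathcal K(w;y,y')+\mathcal O\big((e^{-s}+e^{-s'})\langle w\rangle^{-p}\big),\qquad \mathcal K=\mathcal O(\langle w\rangle^{-p}), \tag{B1}
$$

and the same after taking angular derivatives.

Let $\bar D=\mathrm{Re}\int D\,dz$. Derivatives in $\eta$ and $\eta'$ integrate to zero, so

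$$
\partial_s\partial_{s'}\bar D=4\,\mathrm{Re}\int X\,dw=4\,\mathcal C+\mathcal O(e^{-s}+e^{-s'}),\qquad \mathcal C=\mathrm{Re}\int_{-\infty}^\infty\mathcal K\,dw .
$$

This proves (6.1). By (A7), $\partial_s\bar D$ is bounded at $s'=s_0$, and likewise with the arguments exchanged. Integrating twice gives

$$
\bar D\big|_{s'=s}=4\,\mathcal C\,s^2+\mathcal O(s). \tag{B2}
$$

### 2. Growth on a sphere

Take two points with $u'=u$ and $v'=v$. Move $x'$ back to $\Sigma$ at fixed $u'$. There $v-\eta'=2s-s_0$, so $\partial_vD=\mathcal O(s^{-p})$ by (A7). Along the way $s'=s-w/2$. Hence (B1) gives, at the original pair,

$$
\partial_vD=\mathcal O(s^{-p})+\int_0^{2(s-s_0)}X\,dw=\int_0^\infty\mathcal K\,dw+\mathcal O(s^{1-p}).
$$

Exchanging the roles of the points gives $\partial_{v'}D=\int_{-\infty}^0\mathcal K\,dw+\mathcal O(s^{1-p})$. The real part of the sum of these two expressions is $\frac12\partial_s\Phi$, which proves (6.2).

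### 3. Spherical symmetry

It remains to integrate $H$ at $s'=s$, where $q=4\rho^2\sinh^2(z/2)$. Use the flow to set $\eta=-\eta'$. The two points then have equal $U+V$ and lie within $\mathcal O(\rho+\sqrt q)$ of the bifurcation sphere. With $N_0=N|_{\rho=0}$, it follows that

$$
\sigma=(N_0^2q+r_-^2\Theta^2)\big(1+\mathcal O(\rho+\sqrt q+\Theta)\big).
$$

Since $\int_0^{\Theta_0}2\pi\Theta\,d\Theta/(N_0^2q+r_-^2\Theta^2)=\pi r_-^{-2}\ln(1/q)+\mathcal O(1)$ for fixed $\Theta_0>0$, we get

$$
\int d\Omega'\,P_\ell(\cos\Theta)\,H=\frac{1+\mathcal O(\rho)}{4\pi r_-^2}\ln\frac1q+\mathcal O(1)
$$

for $q\le\delta^2$, and zero for larger $q$.

The range $q\le\delta^2$ is $|z|\le2s+\mathcal O(1)$. On it, $\ln(1/q)=2s-|z|-2\ln(1-e^{-|z|})$, whose integral over $z$ is $4s^2+\mathcal O(s)$. Adding (B2), and using $dz=\kappa_-dt$, we find

$$
\kappa_-M_\ell(r,r)=4s^2\left[\frac1{4\pi r_-^2}+\int d\Omega'\,P_\ell(\cos\Theta)\,\mathcal C(y,y')\right]+\mathcal O(s).
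$$

Since $2s=-\ln(r-r_-)+\mathcal O(1)$, this is (6.5).

## Appendix C: The HHI and Unruh states

In this appendix $U,V$ are Kruskal coordinates at the *outer* horizon. The exterior is $U<0<V$, and $\mathcal M$ is $U,V>0$.

### 1. Definition

For a test function $f$ supported in $V>0$, let $\psi_f$ be the restriction of $Ef$ to $\mathcal H=\{V=0\}$. Let $\Psi_f(v,y)$ be the limit of $rEf$ on past null infinity $\mathscr I^-$, where $v$ is now advanced time. With $\hat\psi(k)=\int e^{-ikU}\psi\,dU$, and similarly in $v$, the states are given by [6,7,15,18]

$$
\mathcal W(f_1,f_2)=\frac1\pi\int dA\int_0^\infty\frac{dk}k\,\widehat{\partial_U\psi_{f_1}}(k)\,\widehat{\partial_U\psi_{f_2}}(-k)+\frac1\pi\int d\Omega\int_{-\infty}^\infty dk\,\varpi(k)\,\hat\Psi_{f_1}(k)\hat\Psi_{f_2}(-k). \tag{C1}
$$

Here $dA$ is the horizon area element. The weight is $\varpi=\max(k,0)$ for the Unruh state and $\varpi=k/(1-e^{-2\pi k/\kappa_+})$ for the HHI state.

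We use Price's law, proved for subextremal Reissner-Nordström in [19] and for subextremal Kerr in [20]. It states that a smooth wave with compactly supported data decays as the inverse cube of advanced time along the future event horizon, and that its radiation field decays as the inverse square of retarded time. The constants depend on finitely many derivatives of the data. Reversing time and commuting with the Killing fields gives, for every $j$,

$$
|(U\partial_U)^j\psi_f|\le C(\ln|U|)^{-3}\quad(U\le-2),\qquad |\partial_v^j\Psi_f|\le C\langle v\rangle^{-2}. \tag{C2}
$$

Also, $\psi_f$ is smooth and vanishes for large positive $U$. As in [18], the decay lets the symplectic form be moved to $\mathcal H\cup\mathscr I^-$, so that (C1) has the correct commutator.

### 2. Clustering

For $|k|\le\frac12$, split the Fourier integral of $\partial_U\psi_f$ at $U_k=-1/|k|$. Integrating by parts, in opposite directions on the two pieces, gives

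$$
|\widehat{\partial_U\psi_f}(k)|\le|\psi_f(U_k)|+|k|\int_{U_k}^\infty|\psi_f|\,dU+\frac1{|k|}\Big(|\partial_U\psi_f(U_k)|+\int_{-\infty}^{U_k}|\partial_U^2\psi_f|\,dU\Big).
$$

By (C2), this is $\mathcal O(\langle\ln|k|\rangle^{-3})$. For $|k|\ge\frac12$ the transform is $\mathcal O(1/|k|)$, so the same bound holds for all $k$.

On $\mathcal H$, the flow $\alpha_\lambda$ combines a rotation with a dilation of $U$ by $e^{\mp\kappa_+\lambda/\kappa_-}$. The first term of (C1) is invariant under the simultaneous flow. Its contribution to (3.2) is at most

$$
C\int_0^\infty\frac{dk}k\,\langle\ln k\rangle^{-3}\,\langle\ln k\pm\kappa_+\lambda/\kappa_-\rangle^{-3}=\mathcal O(|\lambda|^{-3}).
$$

On $\mathscr I^-$, the flow combines a rotation with a translation of $v$ by $\lambda/\kappa_-$. The second term of (C1) is also invariant. It is a multiple of the distribution $(w-i0)^{-2}$ or $\sinh^{-2}(\kappa_+(w-i0)/2)$, applied to the function $\int d\Omega\,dv\,\Psi_{f_1}(v+w)\Psi_{f_2}(v)$.

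When $f_1$ is moved by the flow, this function and its derivatives are $\mathcal O(\langle w\pm\lambda/\kappa_-\rangle^{-2})$ by (C2). Both distributions have finite order and are $\mathcal O(w^{-2})$ away from the origin. The second term is therefore $\mathcal O(\lambda^{-2})$, which proves (3.2) with $p_0=2$.

### 3. Hadamard property

For subextremal Kerr, Häfner and Klein [21] prove that the Unruh state of the bosonic Teukolsky fields is Hadamard on the exterior and on the interior up to the inner horizon. The massless scalar is the spin-zero case.

For the spherical case we give an argument that follows the strategy of [3,18,22]. Write $\mathcal W(\bar f,f)=\|K_1f\|^2+\|K_2f\|^2$, according to the two terms of (C1). The $K_i$ are Hilbert space valued distributional solutions of the wave equation.

Call a covector *regular* for $K_i$ if $\|K_i(f_0e^{i\zeta\cdot x})\|$ decreases rapidly for $\zeta$ in a cone about it, for cutoffs $f_0$ of small support. Non-null covectors are regular, and regularity propagates along null geodesics. By the Hilbert space form of the Hadamard condition [23], it suffices to prove regularity of those null covectors in $V>0$ that are positive on future timelike vectors.

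*Geodesics that meet the exterior.* Let $f=f_0e^{i\zeta\cdot x}$ be supported in the exterior, in static coordinates, with $\zeta_t\ge C^{-1}|\zeta|$. The substitution $U=-e^{-\kappa_+u}$ turns the first term of (C1) into one of the same form as the second, with the thermal weight. Each term of $\mathcal W(\bar f,f)$ thus has the form $\int\varpi(k)\|\hat\Psi_f(-k)\|^2dk$.

The range $k<-\zeta_t/2$ gives a rapidly decreasing contribution, because $\varpi$ is exponentially small there. For $k\ge-\zeta_t/2$ we use

$$
(k+\zeta_t)^j\,\hat\Psi_f(-k)=\hat\Psi_{f^{(j)}}(-k),\qquad f^{(j)}=\big((i\partial_t)^jf_0\big)e^{i\zeta\cdot x}.
$$

The norms $\|K_if^{(j)}\|$ are bounded by a power of $|\zeta|$ that does not depend on $j$. So this range also gives a rapidly decreasing contribution.

*Geodesics that avoid the exterior.* Followed to the past, such a geodesic stays in a compact set $0\le U\le U_1$, $0\le V\le V_1$ until it leaves through $\mathcal H$. It crosses $\mathcal H$ transversally, since it is not a generator, and enters $\{V<0,\ U>-1\}$.

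Let $\theta(U)$ be smooth, equal to $1$ for $U\le-2$ and to $0$ for $U\ge-1$. The maps $f\mapsto\Psi_f$ and $f\mapsto\theta\psi_f$ are defined on the whole Kruskal extension. By causality they vanish on $\{V<0,\ U>-1\}$. Their contributions to the $K_i$ are therefore regular along the geodesic.

The remaining map $f\mapsto(1-\theta)\psi_f$ has compactly supported values. Its kernel is a cutoff of the restriction of $E$ to $\mathcal H\times\{V>0\}$. This restriction exists because no null geodesic reaching $V>0$ is tangent to $\mathcal H$. Its wave front set carries $\zeta$ along the geodesic to the crossing point, where $\zeta(\partial_U)>0$. The norm $\|K_1f\|$ involves only Fourier components with negative $U$-momentum, so this contribution is regular too [17].

The states are therefore Hadamard on all of $V>0$, including the future event horizon. This completes the proof of the Proposition.
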